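\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:free}}
\newtheorem*{thmB}{Theorem \ref{thm:surface}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}(F_n)}
\newcommand{\Out}{\mathrm{Out}(F_n)}
\newcommand{\Mod}{\mathrm{Mod}(S_g)}
\newcommand{\EMod}{\mathrm{Mod}^{\pm}(S_g)}

\title{Automorphism groups of free and surface groups\\
as pushouts of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridson and Vogtmann asked whether $\Out$ and the extended mapping class
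group $\EMod$ are pushouts of finite systems of their finite subgroups. We
show that they are, for every $n$ and every $g \geqslant 3$. The
orientation-preserving mapping class group is not such a pushout when
$g \geqslant 3$.
\end{abstract}

\section{Introduction}

The group $\GL_2(\Z)$ is an amalgam of two finite dihedral groups. It is
also the first interesting member of three families: the groups $\GL_n(\Z)$,
the outer automorphism groups $\Out$ of free groups, and the extended mapping
class groups $\EMod$ of closed orientable surfaces. In their problem list on
these families, Bridson--Vogtmann~\cite{BV} asked whether $\Out$ and $\EMod$
are pushouts of finite systems of their finite subgroups, that is,
fundamental groups of developable simple complexes of finite groups over a
simply connected base.

Soul\'e~\cite{Sou} gave such a description of $\mathrm{SL}_3(\Z)$. For free
groups the closest result is due to
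Armstrong--Forrest--Vogtmann~\cite{AFV}, who presented $\Aut$ using an action
with finite stabilisers on a simply connected $2$-complex. Their complex of
groups is not simple: two of its edges identify finite subgroups only after a
conjugation, and a pushout has no relations of that kind.

We show that the conjugation relations can be forced by enlarging the system
of finite subgroups, provided that the group has a finite generating set in
which any two elements generate a finite subgroup. Bridson~\cite{Bri} found
such a set for $\Aut$ in his work on actions on trees. We obtain

\begin{thmA}
For $n \geqslant 3$, each of $\Aut$, $\Out$ and $\GL_n(\Z)$ is the pushout of
a finite system of its finite subgroups.
\end{thmA}

As $\mathrm{Out}(F_1)$ is finite and $\mathrm{Out}(F_2) \cong \GL_2(\Z)$,
this answers the question for $\Out$ in every rank.

The last two sections concern surfaces. Small generating sets of involutions
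are known here, by work of Stukow~\cite{Stu}, Korkmaz~\cite{Kor} and
Altun\"oz--Pamuk--Y{\i}ld{\i}z~\cite{APY} among others. Like these authors we
compose symmetries with Dehn twists, but we also have to make all pairwise
products periodic. The pushout we then get is a central extension of $\EMod$,
and we use reflections to show that its kernel is trivial. Reflections cannot
be dispensed with.

\begin{thmB}
For $g \geqslant 3$, the group $\EMod$ is the pushout of a finite system of
its finite subgroups. Its orientation-preserving subgroup $\Mod$ is not the
pushout of any system of finite subgroups.
\end{thmB}

We do not settle the one remaining case of the question, that of
$\mathrm{Mod}^{\pm}(S_2)$.

\section{Notation and preliminaries}

We write $\Z_k$ for the cyclic group of order $k$, and compose maps from
right to left.

\begin{dfn}
A \emph{system} in a group $G$ is a non-empty family $\K$ of finite subgroups
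of $G$ which is closed under taking subgroups. Its \emph{pushout} $P(\K)$ is
the colimit of its members under inclusion. Thus $P(\K)$ has a generator
$[x]$ for each $x \in \bigcup \K$, and a relation
\[ [x][y] = [xy] \]
whenever $x$ and $y$ lie in a common member of $\K$. We say that $G$
\emph{is the pushout} of $\K$ if $[x] \mapsto x$ defines an isomorphism
$P(\K) \to G$.
\end{dfn}

\begin{rmk}
The realisation of the poset $\K$ is a cone. The members of $\K$ form a
developable simple complex of groups over it, with fundamental group $P(\K)$.
If $G$ is the pushout of a finite system, then $G$ acts on a simply connected
simplicial complex with finite stabilisers and a finite strict fundamental
domain. See~\cite[Chapter II.12]{BH}.
\end{rmk}

\begin{notation}
Let $a_1, \dots, a_n$ be a basis of $F_n$. The automorphism $\epsilon_i$
inverts $a_i$, the automorphism $s_{ij}$ exchanges $a_i$ and $a_j$, and
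\[ \eta : \quad a_1 \mapsto a_2^{-1}a_1, \quad a_2 \mapsto a_2^{-1}. \]
In each case the other basis elements are fixed. Let $W_n$ be the finite
group generated by all $\epsilon_i$ and $s_{ij}$, and put
$\varphi = \eta s_{13} \epsilon_2 \eta$.
\end{notation}

\begin{thm}[Armstrong--Forrest--Vogtmann {\cite[Theorem 1, Corollary 1]{AFV}}]
\label{thm:AFV}
For $n \geqslant 3$, the group $\Aut$ is generated by $W_n$ and $\eta$,
subject to the relations of $W_n$ and
\begin{enumerate}
\item $\eta^2 = (s_{12}\eta)^3 = 1$, and
      $(\eta\epsilon_i)^2 = (\eta s_{ij})^2 = 1$ for $i,j > 2$;
\item $(s_{14}s_{23}\eta)^4 = 1$, if $n \geqslant 4$;
\item $(\eta\epsilon_1\eta \cdot \epsilon_1\epsilon_2)^2
      = (\varphi s_{12})^4 = 1$;
\item $s_{12}\varphi s_{12}(s_{23}\varphi)^2 = 1$.
\end{enumerate}
\end{thm}

We need the following facts about mapping class groups.

\begin{thm}
\label{thm:homology}
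Let $g \geqslant 3$.
\begin{enumerate}
\item The group $\Mod$ is finitely presented and perfect (see~\cite{FM}).
\item The group $H_2(\Mod;\Z)$ is $\Z$ for $g \geqslant 4$, and is $\Z$ or
      $\Z \oplus \Z_2$ for $g = 3$ (Harer; Korkmaz--Stipsicz~\cite{KS}).
\item The signature of surface bundles over surfaces defines a non-zero
      homomorphism $H_2(\Mod;\Z) \to \Z$ (Meyer~\cite{Mey}).
\end{enumerate}
\end{thm}

Reversing the orientation of the fibre changes the sign of the signature. So
orientation-reversing mapping classes act as $-1$ on the torsion-free
quotient of $H_2(\Mod;\Z)$.

\begin{dfn}
A \emph{reflection} of $S_g$ is an orientation-reversing involution with
fixed points. Its fixed set is a union of circles, called \emph{ovals}. The
reflection is \emph{separating} if its fixed set disconnects $S_g$, or
equivalently if the quotient surface is orientable.
\end{dfn}

\begin{thm}[Classification of involutions, see~\cite{Dug}]
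\label{thm:involutions}
Up to conjugacy by homeomorphisms of $S_g$, an orientation-preserving
involution is determined by its number of fixed points. A reflection is
determined by its number of ovals and by whether it is separating.
\end{thm}

\section{Pairwise finite generating sets}

\begin{dfn}
A subset $T$ of a group is \emph{pairwise finite} if $\langle t,u \rangle$ is
finite for all $t,u \in T$.
\end{dfn}

Throughout this section $T$ is a finite, pairwise finite generating set of a
group $G$.

\begin{dfn}
Put $T_0 = T$. Given $T_k$, let $\K_k$ consist of the finite groups generated
by subsets of $T_k$, together with their subgroups, and put
$T_{k+1} = \bigcup \K_k$. Finally, set
\[ T_\infty = \bigcup_k T_k, \qquad \K_\infty = \bigcup_k \K_k,
   \qquad P_T = P(\K_\infty). \]
\end{dfn}

The sets $T_k$ and the systems $\K_k$ are finite and increase with $k$. We
will repeatedly use the following consequence of the definition:
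\begin{equation}
\label{eq:closed}
\text{every finite group generated by elements of $T_\infty$ belongs to
$\K_\infty$.}
\end{equation}
Such a group is therefore contained in $T_\infty$, and $x \mapsto [x]$ is a
homomorphism on it.

\begin{lem}
\label{lem:finite}
The group $P_T$ is generated by the elements $[t]$ with $t \in T$. If $G$ is
finitely presented and $P_T \to G$ is an isomorphism, then $G$ is the pushout
of $\K_k$ for some finite $k$.
\end{lem}

\begin{proof}
Let $j \leqslant k$ and $x \in T_{j+1}$. Then $x$ lies in a member of $\K_k$
generated by elements of $T_j$, and so in $P(\K_k)$ the element $[x]$ is a
word in the $[y]$ with $y \in T_j$. By induction on $j$, the $[t]$ with
$t \in T$ generate $P(\K_k)$. Hence they also generate $P_T$, which is the
direct limit of these groups.

Let $L_k$ be the kernel of the map from the free group on $T$ onto
$P(\K_k)$. The $L_k$ increase, and their union $L$ is the kernel of the map
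onto $P_T$. If $P_T \cong G$ is finitely presented, then $L$ is the normal
closure of a finite set. Thus $L = L_k$ for some $k$.
\end{proof}

\begin{prop}
\label{prop:central}
The set $T_\infty$ is invariant under conjugation in $G$. If $p \in P_T$ has
image $h \in G$, then
\begin{equation}
\label{eq:conj}
p\,[x]\,p^{-1} = [hxh^{-1}] \qquad \text{for all } x \in T_\infty.
\end{equation}
In particular, the kernel of $P_T \to G$ is central.
\end{prop}

\begin{proof}
For $t,u \in T$ we have $tut^{-1} \in \langle t,u \rangle \subseteq T_1$. By
induction $tT_kt^{-1} \subseteq T_{k+1}$ for all $k$. Every element of $G$ is
a positive word in $T$, and so $T_\infty$ is invariant under conjugation.
By~\eqref{eq:closed}, so is $\K_\infty$. Hence $G$ acts on $P_T$ by
automorphisms, with $h \cdot [x] = [hxh^{-1}]$.

For $t,u \in T$, the relations coming from $\langle t,u \rangle$ give
$t \cdot [u] = [t][u][t]^{-1}$. The $[u]$ generate $P_T$, so $t$ acts on all
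of $P_T$ as conjugation by $[t]$. Thus the action of $P_T$ on itself through
$G$ agrees with the conjugation action for each generator $[t]$, and hence
for every element. This is~\eqref{eq:conj}. Taking $h = 1$ gives the last
statement.
\end{proof}

The central kernel need not be trivial, because of the following obstruction.

\begin{lem}
\label{lem:obstruction}
If a group $\Gamma$ is the pushout of a system of finite subgroups, then
$H^2(\Gamma;\R) = 0$.
\end{lem}

\begin{proof}
Consider a central extension of $\Gamma$ by $\R$. A finite group $K$ has
$H^1(K;\R) = H^2(K;\R) = 0$, so the extension has exactly one splitting over
each member of the system. By uniqueness these splittings are compatible with
inclusions. They therefore define a splitting over the pushout.
\end{proof}

\section{Automorphisms of free groups}

The next lemma is due to Bridson~\cite{Bri}, up to the choice of notation. We
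include its short proof.

\begin{lem}
\label{lem:Bridson}
Let $n \geqslant 3$. The set
\[ T = \{\eta,\ s_{12},\ \epsilon_1 s_{23}\} \cup
       \{\epsilon_i,\ s_{ij} \mid i,j > 2\} \]
is pairwise finite, and $T \smallsetminus \{\eta\}$ generates $W_n$.
\end{lem}

\begin{proof}
The subgroup of $W_n$ generated by $T \smallsetminus \{\eta\}$ maps onto the
symmetric group and contains $\epsilon_3$, so it equals $W_n$.

All elements of $T$ are involutions. By Theorem~\ref{thm:AFV}, the only pair
left to check is $\eta$ and $\epsilon_1s_{23}$. The conjugate of $\eta$ by
$\epsilon_1s_{23}$ is given by $a_1 \mapsto a_1a_3$, $a_3 \mapsto a_3^{-1}$.
This commutes with $\eta$, and so $(\eta\epsilon_1s_{23})^4 = 1$.
\end{proof}

\begin{prop}
\label{prop:Aut}
For this set $T$, the map $P_T \to \Aut$ is an isomorphism.
\end{prop}

\begin{proof}
We have $W_n \in \K_0$. We claim that $[\eta]$ and the elements $[w]$ with
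$w \in W_n$ satisfy the relations of Theorem~\ref{thm:AFV}. This is clear for
the relations of $W_n$ and for $\eta^2 = 1$. By
Proposition~\ref{prop:central}, the involutions $\eta\epsilon_1\eta$ and
$\varphi$ lie in $T_\infty$, and
\[ [\eta][\epsilon_1][\eta] = [\eta\epsilon_1\eta], \qquad
   [\eta][s_{13}][\epsilon_2][\eta] = [\varphi]. \]
Every remaining relation in (1)--(3) now reads $([x][y])^k = 1$, where
$x,y \in T_\infty$ are involutions with $(xy)^k = 1$. The group
$\langle x,y \rangle$ is finite, so the relation holds by~\eqref{eq:closed}.

For (4) it is likewise enough to show that
$\langle s_{12}, s_{23}, \varphi \rangle$ is finite. We have
\[ \varphi : \quad a_1 \mapsto a_2^{-1}a_3, \quad a_2 \mapsto a_2^{-1},
   \quad a_3 \mapsto a_2^{-1}a_1. \]
Take a graph with two vertices joined by four parallel edges
$e_0, \dots, e_3$, and write $a_i = e_0^{-1}e_i$ for $i = 1,2,3$. Then
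$s_{12}$, $s_{23}$ and $\varphi$ are induced by the permutations $(1\,2)$,
$(2\,3)$ and $(0\,2)(1\,3)$ of the edges, and they fix $a_i$ for $i > 3$.
This proves the claim.

We have obtained a homomorphic section $\Aut \to P_T$. It sends $t$ to $[t]$
for every $t \in T$, and so it is surjective by Lemma~\ref{lem:finite}.
\end{proof}

\begin{thm}
\label{thm:free}
For $n \geqslant 3$, each of $\Aut$, $\Out$ and $\GL_n(\Z)$ is the pushout of
a finite system of its finite subgroups.
\end{thm}

\begin{proof}
Write the group in question as $G = \Aut/N$. We first check that the abelian
group $N/[N,\Aut]$ is trivial. For $G = \Aut$ there is nothing to do. For
$G = \Out$, the subgroup $N$ is the normal closure of the inner automorphism
$\gamma_2$, where $\gamma_i$ is conjugation by $a_i$. For $G = \GL_n(\Z)$,
let $\gamma_i$ instead conjugate $a_1$ by $a_i$ and fix the rest of the
basis. Then $N$ is again the normal closure of $\gamma_2$, by a theorem of
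Magnus~\cite{Mag}. In both cases $\gamma_2$, $\gamma_3$ and
$\gamma_2\gamma_3$ are conjugate in $\Aut$, so their common image in
$N/[N,\Aut]$ is trivial. Hence $N = [N,\Aut]$.

The image $\overline T$ of $T$ is a pairwise finite generating set of $G$. By
induction on $k$, the quotient map sends the system $\K_k$ built from $T$
into the one built from $\overline T$. Proposition~\ref{prop:Aut} and
Lemma~\ref{lem:finite} therefore give a surjection
\[ \psi : \Aut \cong P_T \to P_{\overline T} \]
lifting the quotient map. By Proposition~\ref{prop:central} the subgroup
$\psi(N)$ is central, and so $\psi(N) = \psi([N,\Aut]) = 1$. Thus
$P_{\overline T} \to G$ is an isomorphism. As $G$ is finitely presented,
Lemma~\ref{lem:finite} applies.
\end{proof}

\section{Generating the extended mapping class group}

From now on $g \geqslant 3$, and $m$ is whichever of $g$ and $g+1$ is odd.

\begin{dfn}[The symmetries]
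Remove from the round sphere $m$ small open discs of equal size, equally
spaced along a circle of latitude, and label these holes cyclically by
$\Z_m$. If $g$ is odd, remove one more disc of the same size, centred at the
south pole, and label it $\infty$. The resulting surface $\Sigma$ has $g+1$
boundary circles, and we take $S_g$ to be its double.

Let $\mu$ be the reflection exchanging the two copies of $\Sigma$. Isometries
of $\Sigma$ act on $S_g$ and commute with $\mu$. Let $R$ be the rotation
which acts on the labels by $i \mapsto i+1$. Let $\sigma_k$ be the reflection
in a plane through the poles which acts by $i \mapsto k-i$, and put
$\rho_k = \mu\sigma_k$.
\end{dfn}

The $\rho_k$ are orientation-preserving involutions with
$\rho_k\rho_l = R^{k-l}$. They are all conjugate, since $m$ is odd.

\begin{dfn}[The curves]
For $i \in \Z_m$, let $b_i$ be the boundary of hole $i$, and let $c_{i+1/2}$
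be the double of the shortest arc from hole $i$ to hole $i+1$. We abbreviate
$c_{m/2}$ to $c$.

If $g$ is odd, let $a_i$ be the double of the meridian arc from hole $i$ to
hole $\infty$.

If $g$ is even, let $d$ be the double of a $\sigma_2$-invariant arc from hole
$0$ to hole $2$. We choose this arc to pass north of hole $1$ and of the arcs
defining $c_{1/2}$ and $c_{3/2}$, and to stay strictly between the longitudes
of the centres of holes $0$ and $2$.
\end{dfn}

The $b_i$ are pairwise disjoint. So are the curves $c_j$, $a_i$ when $g$ is
odd, and the curves $c_j$, $d$, $\rho_0(d)$ when $g$ is even. A doubled arc
meets $b_i$ once if the arc ends on hole $i$, and misses $b_i$ otherwise.

A capital letter denotes the right Dehn twist about the corresponding curve.
All our curves are $\mu$-invariant, so conjugation by $\mu$ inverts each of
these twists. The curve $c$ is also invariant under $\sigma_0$. Hence $C$
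commutes with $\rho_0$, and $C\sigma_0$ is an involution.

The following device is taken from Korkmaz~\cite{Kor}. Given a subgroup
$N \leqslant \EMod$, write $x \sim y$ if $XY^{-1} \in N$. This is an
equivalence relation on curves, invariant under $N \cap \Mod$.

\begin{lem}
\label{lem:move}
Let $F \in N$ be a product of powers of twists about disjoint curves, in
which $Z$ has exponent $1$. Suppose that $x$ meets $z$ once and misses the
other curves of $F$, and that $y$ misses $x$ and all the curves of $F$. If
$x \sim y$, then $z \sim y$.
\end{lem}

\begin{proof}
The element $XY^{-1}F \in N$ fixes $y$ and sends $x$ to $XZ(x) = z$.
\end{proof}

\begin{prop}
\label{prop:generators}
For $g \geqslant 3$, the group $\EMod$ has a finite, pairwise finite
generating set $T$ of involutions such that
\begin{enumerate}
\item all elements of $T$ but one are conjugate to $\rho_0$;
\item $T_\infty$ contains $\rho_0$ and $C\sigma_0$.
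\end{enumerate}
\end{prop}

\begin{proof}
In the first two steps we assume that $g \geqslant 4$, so that
$m \geqslant 5$. Put
\[ \begin{array}{lll}
   e = a_2, & U = B_1A_0A_2 & \text{if $g$ is odd}, \\
   e = d,   & U = B_1D      & \text{if $g$ is even},
\end{array} \]
and let $e' = \rho_0(e)$ and $U' = \rho_0U\rho_0$. Any two distinct curves
among $c$ and those occurring in $U$ and $U'$ are disjoint. Moreover $U$
commutes with $\rho_2$, and $U'$ with $\rho_{-2}$. Define
\[ F = U{U'}^{-1} = B_1B_{-1}^{-1}E{E'}^{-1}, \qquad
   T = \{\rho_2,\ \rho_{-2},\ F\rho_0,\ C\sigma_0\}. \]
Note that
\begin{equation}
\label{eq:two}
F\rho_0 = U\rho_0U^{-1} = {U'}^{-1}\rho_0U'.
\end{equation}
This gives (1). Statement (2) follows from~\eqref{eq:closed}, because
$\rho_2\rho_{-2} = R^4$ generates $\langle R \rangle$, and so the finite
group $\langle \rho_2, \rho_{-2} \rangle$ contains $R$ and $\rho_0$.

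\medskip
\noindent\textbf{Step 1:} The set $T$ is pairwise finite.
\medskip

We need the pairwise products to have finite order. We have dealt with
$\rho_2\rho_{-2}$. By~\eqref{eq:two}, the element
$F\rho_0 \cdot \rho_{\pm2}$ is conjugate to $R^{\mp2}$. Next,
$F\rho_0 \cdot C\sigma_0 = FC\mu$ has order $2$, since the twists in $FC$
commute and are inverted by $\mu$.

Finally, $C\sigma_0 \cdot \rho_{\pm2} = C\theta$ with
$\theta = \mu R^{\mp2}$. As $m$ is odd, $\theta^m = \mu$. In the product
\[ (C\theta)^{2m} = \prod_{i=0}^{2m-1} \theta^iC\theta^{-i} \]
all factors commute, and those with indices $i$ and $i+m$ are mutually
inverse. So $(C\theta)^{2m} = 1$.

\medskip
\noindent\textbf{Step 2:} The subgroup $N = \langle T \rangle$ equals
$\EMod$.
\medskip

The group $N$ contains $R$, $\rho_0$, $F$ and $C\mu$. It therefore contains
every $C_j\mu$, and so all the curves $c_j$ are equivalent. Apply
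Lemma~\ref{lem:move} to $F$ with $(x,y,z) = (c_{3/2}, c, b_1)$. We get
$b_1 \sim c$, and hence, using $R$, that $b_i \sim c$ for all $i$. It follows
that $E{E'}^{-1} \in N$. Applying the lemma to this element with
$(x,y,z) = (b_2, b_1, e)$ gives $e \sim b_1$. Thus all curves in the set
\[ \mathcal X = \{\, b_i,\ c_{i+1/2},\ R^i(e) \mid i \in \Z_m \,\} \]
are equivalent.

The twists about these curves generate $\Mod$. For odd $g$ they include the
Lickorish generators. For even $g$, the curves
$c_{1/2}, b_1, c_{3/2}, b_2, \dots, c_{g-1/2}, b_g$ form a chain of length
$2g$, and $d$ meets its fourth member once and misses the others. These give
the Humphries generators. (See~\cite[Chapter 4]{FM} for both sets.)

Let $N_0 \leqslant N$ be generated by all $XY^{-1}$ with
$x,y \in \mathcal X$. Each curve of $\mathcal X$ meets at most two of the
$b_i$, and $m \geqslant 5$. So for any $x,y \in \mathcal X$ there is a twist
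$W$ among the $B_i$ which commutes with both $X$ and $Y$. This shows first
that
\[ X^{-1}Y = (WX^{-1})(YW^{-1}) \in N_0. \]
It then shows that, for $z \in \mathcal X$, conjugating $XY^{-1}$ by
$Z^{\pm1}$ is the same as conjugating it by $Z^{\pm1}W^{\mp1} \in N_0$. Hence
$N_0$ is normal in $\Mod$, with cyclic quotient. Since $\Mod$ is perfect,
$N_0 = \Mod$. As $C\sigma_0$ reverses orientation, $N = \EMod$.

\medskip
\noindent\textbf{Step 3:} The case $g = 3$.
\medskip

Place the holes $0,1,2,\infty$ at the vertices of a regular tetrahedron. The
six disjoint curves $a_i$ and $c_j$ then correspond to its edges. Composing
the odd symmetries of the tetrahedron with $\mu$, we obtain a subgroup
$K \leqslant \Mod$ which acts as the symmetric group on the four holes. It
commutes with $\mu$, and contains $R$ and $\rho_0 = (1\,2)$. Let $T$ consist
of the three generators $(0\,1)$, $(0\,2)$, $(1\,\infty)$ of $K$ and the two
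involutions
\[ B_1B_2^{-1}\rho_0 = B_1\rho_0B_1^{-1} \qquad \text{and} \qquad
   A_0\sigma_0. \]
Statement (1) is clear.

The product of the last two elements is $B_1B_2^{-1}A_0\mu$, which has order
$2$. If $\rho$ is one of the first three, then $\theta = \rho_0\rho$ is a
$3$-cycle moving both holes $1$ and $2$. Hence $(B_1B_2^{-1}\theta)^3 = 1$,
and $(A_0\mu\theta)^6 = 1$ as in Step 1. So $T$ is pairwise finite.

The group $\langle T \rangle$ contains $K$, $B_1B_2^{-1}$ and $A_0\mu$, and
hence all $A_i\mu$ and $C_j\mu$. It therefore contains
\[ R, \quad A_1A_2^{-1}, \quad B_1B_2^{-1}, \quad C_{3/2}C_{5/2}^{-1}. \]
These four elements generate $\Mod$ by~\cite[Theorem 5]{Kor}, and so $T$
generates $\EMod$.

By~\eqref{eq:closed} we have $K \subseteq T_\infty$. The involutions
$A_0\sigma_0$ and $\rho_0$ commute, so their product $A_0\mu$ lies in
$T_\infty$. By Proposition~\ref{prop:central} so does its conjugate $C\mu$.
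This commutes with $\rho_0$, and thus $C\sigma_0 = C\mu\rho_0 \in T_\infty$.
\end{proof}

\section{Commuting reflections and the central kernel}

Put $G = \EMod$, and fix $T$ as in Proposition~\ref{prop:generators}. We know
that $P_T$ is a central extension of $G$. To control its kernel we need to
find more involutions in $T_\infty$.

Let $r = 1$ if $g$ is even, and $r = 2$ if $g$ is odd. The mirror of
$\sigma_0$ meets $\Sigma$ in $r$ intervals. So $\sigma_0$ is a separating
reflection with $r$ ovals, and $\rho_0$ has $2r$ fixed points.

\begin{lem}
\label{lem:type}
The class $C\sigma_0$ is represented by a non-separating reflection with $r$
ovals.
\end{lem}

\begin{proof}
Choose coordinates $(u,t) \in \R/2\pi\Z \times [0,1]$ on an annulus around
$c$ in which $\sigma_0(u,t) = (-u,t)$ and $C(u,t) = (u + 2\pi t,t)$. Then
$C\sigma_0(u,t) = (2\pi t - u,t)$, so $C\sigma_0$ is an involution. Its fixed
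arcs in the annulus are $u = \pi t$ and $u = \pi t + \pi$. Thus its quotient
is obtained from the orientable surface $S_g/\sigma_0$ by removing a band and
reattaching it with a half twist.

Removing the band leaves a connected surface, since $c$ is non-separating.
Hence the new quotient is non-orientable. Both fixed points of $\sigma_0$ on
$c$ lie on the same oval. So removing the band splits one boundary circle
into two, and reattaching it joins these two again. The number of ovals is
therefore still $r$.
\end{proof}

\begin{lem}
\label{lem:mirrors}
Suppose that $g = s - 1 + 2(y+p+q)$, with integers $s \geqslant 1$ and
$y,p,q \geqslant 0$. Then $S_g$ has commuting reflections $\alpha$ and
$\beta$ such that
\begin{itemize}
\item $\alpha$ has $s$ ovals, and is separating if and only if $p = 0$;
\item $\beta$ has $s+2y$ ovals, and is separating if and only if $q = 0$;
\item $\alpha\beta$ has $2s$ fixed points.
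\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be a planar surface with $1+y+p+q$ boundary circles. Divide the first
circle into $2s$ closed arcs, coloured alternately red and blue, and colour
the next $y$ circles blue. Let $V = \langle \alpha,\beta \rangle \cong
\Z_2^2$. In $Q \times V$, identify $(x,v)$ with
\begin{itemize}
\item $(x,v\alpha)$ if $x$ is red, and $(x,v\beta)$ if $x$ is blue;
\item $(-x,v\alpha)$ if $x$ lies on one of the next $p$ circles, and
      $(-x,v\beta)$ if $x$ lies on one of the last $q$ circles.
\end{itemize}
Here $-x$ is the point antipodal to $x$ on its circle.

The result is a closed connected surface with an action of $V$. It is
oriented by giving the sheets $1, \alpha\beta$ one orientation of $Q$ and the
sheets $\alpha, \beta$ the other. The four copies of the first circle become
a graph with $2s$ vertices and $4s$ edges, so the Euler characteristic is
$4\chi(Q) - 2s = 2-2g$.

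The fixed sets of $\alpha$ and $\beta$ consist of the red and of the blue
points respectively. Each coloured arc gives one oval, and each blue circle
gives two. The fixed points of $\alpha\beta$ are the $2s$ vertices.

After the red points are removed, the sheets $1$ and $\beta$ are still
joined, and so are the sheets $\alpha$ and $\alpha\beta$. These two pairs are
joined to each other exactly when $p > 0$. The argument for $\beta$ is the
same.
\end{proof}

\begin{lem}
\label{lem:letters}
The set $T_\infty$ contains $\mu$, $C\mu$, and an orientation-preserving
involution with $2r+4$ fixed points.
\end{lem}

\begin{proof}
The set $T_\infty$ is invariant under conjugation, so by
Theorem~\ref{thm:involutions} we need only keep track of the types of
involutions. By~\eqref{eq:closed}, if two of $\alpha$, $\beta$, $\alpha\beta$
in Lemma~\ref{lem:mirrors} lie in $T_\infty$, then so does the third. We
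start with $\rho_0$, and with the non-separating reflection $C\sigma_0$.

Put $h = (g+1-r)/2 \geqslant 1$. Taking $(s,y,p,q) = (r,0,h,0)$ shows that
$T_\infty$ contains the separating reflections with $r$ ovals. It therefore
contains all reflections with $r$ ovals, including $\sigma_0$. Multiplying
$\sigma_0$ and $C\sigma_0$ by $\rho_0$, which commutes with both, gives $\mu$
and $C\mu$.

Now take $(s,y,p,q) = (r,1,h-1,0)$ and $(r,1,0,h-1)$. In both cases $\alpha$
and $\alpha\beta$ lie in $T_\infty$, and hence so does $\beta$. The two
reflections so obtained are conjugate, respectively, to the reflections
$\alpha$ and $\beta$ given by $(s,y,p,q) = (r+2,0,0,h-1)$. The product of the
latter two lies in $T_\infty$ and has $2r+4$ fixed points.
\end{proof}

\begin{lem}
\label{lem:H1}
The kernel of $P_T \to G$ lies in the commutator subgroup of $P_T$.
\end{lem}

\begin{proof}
By~\eqref{eq:conj}, elements of $T_\infty$ which are conjugate in $G$ define
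the same class in the abelianisation of $P_T$. We claim that $\rho_0$ is
conjugate to a product of two commuting, conjugate involutions in $T_\infty$.

If $g \geqslant 4$, then $h = (g+1-r)/2 \geqslant 2$, and we use
Lemma~\ref{lem:mirrors} with $(s,y,p,q) = (r,0,1,h-1)$. Both $\alpha$ and
$\beta$ are conjugate to $C\sigma_0$. If $g = 3$, we use the elements
$(1\,2)$ and $(0\,\infty)$ of the tetrahedral group $K$. Their product is the
double of a rotation of $\Sigma$ which fixes two interior points, so it has
$4 = 2r$ fixed points.

The claim shows that $[\rho_0]$ vanishes in the abelianisation of $P_T$. By
Lemma~\ref{lem:finite} and Proposition~\ref{prop:generators}(1), this
abelianisation has order at most $2$. It is therefore detected by the
orientation character, which factors through $G$.
\end{proof}

\begin{lem}
\label{lem:H2}
Let $\ell$ be a prime. A class in $H^2(G;\Z_\ell)$ which restricts to zero on
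every member of $\K_\infty$ is zero.
\end{lem}

\begin{proof}
As $\Mod$ is perfect, the Lyndon--Hochschild--Serre spectral sequence gives
an exact sequence
\[ H^2(\Z_2;\Z_\ell) \to H^2(G;\Z_\ell) \to
   \mathrm{Hom}\big(H_2(\Mod;\Z),\Z_\ell\big)^{\Z_2}. \]
If $\ell$ is odd, both outer terms vanish by Theorem~\ref{thm:homology} and
the observation following it. So let $\ell = 2$. Then $H^2(G;\Z_2)$ has
dimension at most $2$ if $g \geqslant 4$, and at most $3$ if $g = 3$. It is
enough to find this many classes whose restrictions are linearly independent.

We restrict to subgroups of order $2$, whose second cohomology is $\Z_2$.
Suppose that an involution acts on a real representation with a
$(-1)$-eigenspace of dimension $k$. Then the second Stiefel--Whitney class of
the representation restricts to $\binom k2$ modulo $2$.

Let $\omega \in H^1(G;\Z_2)$ be the orientation character, and let $w$ be the
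second Stiefel--Whitney class of $H_1(S_g;\R)$. For an orientation-preserving
involution with $f$ fixed points, the Lefschetz formula gives
$k = g-1+f/2$. The values $f = 2r$ and $f = 2r+4$ yield consecutive even
numbers $k$. So Lemma~\ref{lem:letters} provides an orientation-preserving
involution $\iota \in T_\infty$ with $k \equiv 2 \pmod 4$. On
$\langle \iota \rangle$ the class $w$ is non-zero and $\omega^2$ is zero,
whereas $\omega^2$ is non-zero on $\langle \mu \rangle$. This settles the
case $g \geqslant 4$.

Let $g = 3$. The group $G$ permutes the $28$ quadratic forms of Arf invariant
$1$ on $H_1(S_3;\Z_2)$ which refine the intersection form. Let $w'$ be the
second Stiefel--Whitney class of this permutation representation. Here
$\iota$ has $k = 6$, so it acts trivially on $H_1(S_3;\Z_2)$. So does $\mu$,
because it preserves the curves $a_i$ and $b_i$. Thus $w'$ vanishes on
$\langle \iota \rangle$ and on $\langle \mu \rangle$.

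The involution $C\mu$ acts as the transvection along $c$, which moves exactly
the forms vanishing on $c$. To count these, split off a hyperbolic plane
containing $c$. There are two choices on this plane, both of Arf invariant
$0$, and six forms of Arf invariant $1$ on its complement. So $C\mu$ moves
$12$ forms, and is a product of $6$ disjoint transpositions. As $\binom62$ is
odd, $w'$ is non-zero on $\langle C\mu \rangle$. The restrictions of $w$,
$\omega^2$ and $w'$ are therefore independent.
\end{proof}

\begin{thm}
\label{thm:surface}
For $g \geqslant 3$, the group $\EMod$ is the pushout of a finite system of
its finite subgroups. Its orientation-preserving subgroup $\Mod$ is not the
pushout of any system of finite subgroups.
\end{thm}

\begin{proof}
Let $Z$ be the kernel of $P_T \to G$. Since $P_T$ is finitely generated and
$G$ is finitely presented, $Z$ is the normal closure of a finite set. It is
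central by Proposition~\ref{prop:central}, and so it is a finitely generated
abelian group.

Suppose that $Z$ is non-trivial, and choose a subgroup $Z' < Z$ of prime
index $\ell$. Then $P_T/Z'$ is a central extension of $G$ by $\Z_\ell$, and
$x \mapsto [x]$ splits it over every member of $\K_\infty$. By
Lemma~\ref{lem:H2} it is the trivial extension $G \times \Z_\ell$. So $Z/Z'$
is not contained in the commutator subgroup of $P_T/Z'$, contrary to
Lemma~\ref{lem:H1}. Hence $P_T \to G$ is an isomorphism, and
Lemma~\ref{lem:finite} gives the first statement.

By Theorem~\ref{thm:homology}(3) we have $H^2(\Mod;\R) \neq 0$. The second
statement now follows from Lemma~\ref{lem:obstruction}.
\end{proof}

\end{document}
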